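\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assump}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{algorithm}[theorem]{Algorithm}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\IF}{\mathcal{IF}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\ext}{ext}

\begin{document}
\title{Second-order accurate change point detection for time series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
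Change point procedures for time series are calibrated by Brownian limits or by resampling, and both are justified only to first order. We determine the second-order term of the null distribution for the likelihood ratio, Page and CUSUM monitoring schemes and for the retrospective CUSUM test. The parameter is a smooth real function of means, and the data form a geometrically weakly dependent series with finite moments of all orders. Neither a Markov structure nor a non-lattice condition is required. For a (training) sample of size $m$, the null distribution agrees up to $O(m^{-1/2-\delta})$ with a Brownian one whose boundary is shifted by a known multiple of $\rho/\sqrt m$. The single constant $\rho$ is the second term in the expected range of the partial sums, and we prove that this term exists. Thus Siegmund's corrected diffusion approximation extends to time series, and the usual tests have a level error of exact order $m^{-1/2}$ unless $\rho=0$. A simple estimate of $\rho$ removes this error. We also prove that the stationary block bootstrap is second-order correct for these tests, whereas no critical value determined by the autocovariances can be.
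\end{abstract}

\section{Introduction}

Most tests for the structural stability of a time series compare estimates before and after each possible change point and reject if the largest contrast is too large. In the retrospective problem the whole sample is available at once. In the sequential problem, as formulated by Chu et al.\ (1996), a stable sample of size $m$ is followed by a monitoring period, during which the probability of a false alarm has to be kept at a level $\alpha$. Dette and G\"osmann (2020) derived a monitoring scheme for general parameters from the likelihood ratio principle. Later work has treated unbounded horizons [G\"osmann et al.\ (2021)] and short detection delays [Bastian and Kutta (2025)]; see Aue and Kirch (2024) for a review.

In this literature the level is controlled through a functional central limit theorem, which says nothing about the size or the sign of the error. Dette and G\"osmann (2020) assess the error by simulation and find that it varies considerably with the dependence structure. Resampling is often recommended as a remedy [Antoch and Hu\v skov\'a (2001), Kirch (2007, 2008)], but the supporting theorems show only that it reproduces the same limit. This leaves three basic questions. How large is the level error? Which feature of the time series determines it? Can it be removed?

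For sums of dependent variables the corresponding questions are well understood. There are Edgeworth expansions [G\"otze and Hipp (1983), Lahiri (2010), Jirak et al.\ (2021)] and optimal Berry--Esseen bounds after studentization [Jirak (2025), Cai et al.\ (2026)], and the block bootstrap is second-order correct [G\"otze and K\"unsch (1996)]. These results do not apply to a maximum over time, which is sensitive to the shape of the path near the maximizer.

For boundary crossing by sums of independent variables, Nagaev (1970) obtained the rate $m^{-1/2}$. Siegmund (1979, 1985) identified the term of this order as an overshoot correction, and James et al.\ (1987) used such corrections for change point tests with independent normal data. There are extensions to Markov random walks [Fuh (1997)] and to discretized diffusions [Gobet and Menozzi (2010)]. The arguments rest on renewal theory or on the Markov property. For general time series, the best bounds known to us come from strong approximations such as that of Berkes et al.\ (2014). They lose an unbounded factor against $m^{-1/2}$ and therefore cannot identify the leading error.

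In this paper we answer the three questions for a general class of real parameters and weakly dependent series. The level error is of order $m^{-1/2}$, and it depends on the model through one number $\rho$, which is the same for all the statistics considered. It can be removed either by estimating $\rho$ or by the block bootstrap. To our knowledge these are the first second-order results for change point tests under general weak dependence.

The proof uses no renewal theory. We exchange blocks of data for Brownian pieces, one at a time, and compute the effect of each exchange from the heat equation in a strip. All exchanges are governed by the same cubic moment of a block. Since one block length serves a whole range of sample sizes, this moment is forced to converge, which produces $\rho$. Lattice effects disappear because the weight that a change point contrast gives to an observation depends on the random location of the maximum.

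Section \ref{sec2} introduces the statistics, and Section \ref{sec3} states the results. Specific models are discussed in Section \ref{sec4} and open problems in Section \ref{sec5}. The proofs are in the appendix.

\section{Sequential and retrospective change point testing}\label{sec2}

Let $\{X_t\}_{t\in\Z}$ be a $d$-dimensional time series, and let $\theta_t=h(\E X_t)\in\R$ be the parameter of interest. The components of $X_t$ may be functions of the raw observations, such as squares or lagged products. The estimate from $X_i,\dots,X_j$ is $\hat\theta_i^j=h(\bar X_i^j)$, where $\bar X_i^j$ is the mean of these vectors. Under the null hypothesis the series is stationary with mean $\mu$. Its influence values and their long-run variance are
\[
\IF_t=\nabla h(\mu)^\top(X_t-\mu),\qquad \sigma^2=\sum_{j\in\Z}\Cov(\IF_0,\IF_j).
\]
With $\widehat{\IF}_t=\nabla h(\bar X_1^m)^\top(X_t-\bar X_1^m)$, we use the flat-top estimator [Politis and Romano (1995)]
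\begin{equation}\label{sig}
\hat\sigma^2=\Big|\sum_{|j|\le\ell}k(j/\ell)\,\frac1m\sum_{t=1}^{m-|j|}\widehat{\IF}_t\widehat{\IF}_{t+|j|}\Big|,
\end{equation}
where $k$ is bounded and equals $1$ on $[-1/2,1/2]$. Statistics may be defined arbitrarily if $\hat\sigma$ is zero or undefined. The following classical case shows what kind of result to expect.

\begin{example}\label{ex1}
Let $S_j$ be the partial sums of independent standard normal variables. The CUSUM statistic $m^{-1/2}\max_{j\le m}|S_j-jS_m/m|$ converges to the Kolmogorov distribution. Siegmund's approximation evaluates this distribution at $c+0.5826/\sqrt m$ instead of $c$, because a random walk misses the peaks of the Brownian motion through it. For $m=100$ the shift turns a nominal level of $5\%$ into $3.6\%$. The same constant appears in the expansion $\E\max_{0\le j\le n}S_j=\sqrt{2n/\pi}-0.5826\ldots+o(1)$.
\end{example}

We measure time in units of $m$ and monitor on $[1,1+T]$, where $T$ is fixed and $Tm$ is an integer. Let $w:[0,T]\to(0,\infty)$ be a Lipschitz continuous threshold function, and put $w_t=\sqrt{w(t-1)}$. We consider four families of contrasts $\hat L_a$. The table also lists their linearizations $L_a$ and a weight $g$.
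\[
\renewcommand{\arraystretch}{1.6}
\begin{array}{c|c|c|c}
&\hat\sigma\,\hat L_a/\sqrt m&L_a(x)&g(a)\\ \hline
\text{(D)}&s(t-s)(\hat\theta_1^{ms}-\hat\theta_{ms+1}^{mt})/w_t&\{t\,x(s)-s\,x(t)\}/w_t&(s+t)/w_t\\
\text{(P)}&(t-s)(\hat\theta_1^{m}-\hat\theta_{ms+1}^{mt})/w_t&\{(t-s)x(1)+x(s)-x(t)\}/w_t&2/w_t\\
\text{(Q)}&(t-1)(\hat\theta_1^{m}-\hat\theta_{m+1}^{mt})/w_t&\{t\,x(1)-x(t)\}/w_t&1/w_t\\
\text{(C)}&s(1-s)(\hat\theta_1^{ms}-\hat\theta_{ms+1}^{m})&x(s)-s\,x(1)&1
\end{array}
\]
The index is $a=(s,t)$ with $1\le s<t\le1+T$ in (D) and (P), $a=t\in(1,1+T]$ in (Q), and $a=s\in(0,1)$ in (C). Here (D) is the likelihood ratio scheme of Dette and G\"osmann (2020), (P) is the Page scheme of Fremdt (2015), (Q) is the ordinary CUSUM scheme and (C) is the retrospective CUSUM test. In each case $g(a)$ is the sum of the absolute coefficients of $x$ at the variable time points.

For $r\in\R$ and a standard Brownian motion $W$ define
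\begin{equation}\label{stat}
\hat Z_m(r)=\max_a\Big\{|\hat L_a|+\frac{r\,g(a)}{\sqrt m}\Big\},\qquad
Z_m(r)=\sup_a\Big\{|L_a(W)|+\frac{r\,g(a)}{\sqrt m}\Big\}.
\end{equation}
The maximum is over indices with coordinates in $m^{-1}\Z$, and the supremum is over all indices. Put $Z=Z_m(0)$, which does not depend on $m$, and let $c_\alpha$ be its $(1-\alpha)$-quantile. The usual procedures reject if $\hat Z_m(0)>c_\alpha$. In the sequential cases they stop at the first $t$ at which a contrast exceeds $c_\alpha$ in modulus.

\section{Asymptotic properties}\label{sec3}

\subsection{Second-order approximation}

We use the framework of Wu (2005) and write $\|\cdot\|_q$ for the $L^q$-norm.

\begin{assump}\label{a1}
We have $X_t=\Phi(\varepsilon_t,\varepsilon_{t-1},\dots)$ with i.i.d.\ innovations $\varepsilon_t$ in a Polish space. There are constants $b\ge1$ and $C_q$ such that
\[
\big\|X_0-\E[X_0\mid\varepsilon_j:-n<j\le0]\big\|_q\le C_q\,e^{-n/(C_qb)}\qquad\text{for all integers }n\ge0,\ q\ge2 .
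\]
\end{assump}

\begin{assump}\label{a2}
The function $h$ is measurable, grows at most polynomially and has three continuous derivatives near $\mu$, and $\sigma>0$. Either $\hat\sigma=\sigma$, or $\hat\sigma$ is given by \eqref{sig} with $\ell=m^{o(1)}$ and $\ell/(b\log m)\to\infty$.
\end{assump}

For a fixed series one can take $b=1$ and $\ell=\lceil\log^2m\rceil$. We keep $b$ in the notation for the sake of the bootstrap. Throughout, $\delta>0$ denotes a sufficiently small absolute constant.

Let $R_n$ be the range (maximum minus minimum) of the partial sums $\sum_{t=1}^j\IF_t$, $0\le j\le n$, and put
\begin{equation}\label{rhon}
\rho_n=\sqrt{\frac{2n}{\pi}}-\frac{\E R_n}{2\sigma}.
\end{equation}

\begin{theorem}\label{t1}
Under Assumptions \ref{a1} and \ref{a2} the sequence $\rho_n$ has a finite limit $\rho$, and $\rho_n-\rho=O(n^{-\delta})$.
\end{theorem}

Our main result shows that this constant accounts for the entire term of order $m^{-1/2}$.

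\begin{theorem}\label{t2}
Let Assumptions \ref{a1} and \ref{a2} hold, and let $0<c_0<c_1<\infty$. For each of the statistics {\rm(D)}, {\rm(P)}, {\rm(Q)} and {\rm(C)},
\[
\sup_{c_0\le c\le c_1}\ \sup_{|r|\le c_1}\Big|\Pb\big(\hat Z_m(r)\le c\big)-\Pb\big(Z_m(r-\rho)\le c\big)\Big|=O(m^{-1/2-\delta}).
\]
\end{theorem}

For example, the retrospective CUSUM statistic satisfies
\[
\Pb\big(\hat Z_m(0)>c\big)=2\sum_{j\ge1}(-1)^{j-1}\exp\big\{-2j^2(c+\rho/\sqrt m)^2\big\}+O(m^{-1/2-\delta}).
\]

\begin{corollary}\label{c1}
Fix $\alpha\in(0,1)$ and a model as in Theorem \ref{t2}. If $\rho\ne0$, then
\[
\frac{\sqrt m}{\rho}\Big\{\alpha-\Pb\big(\hat Z_m(0)>c_\alpha\big)\Big\}
\]
lies between two positive constants for all large $m$. If $\rho=0$, the level error is $O(m^{-1/2-\delta})$.
\end{corollary}

\begin{remark}\label{unif}
(a) Skewness, the curvature of $h$ and the estimation of $\sigma$ each perturb the statistic by at least the order $m^{-1/2}$. They need no separate terms in Theorem \ref{t2}, because their effects cancel for two-sided contrasts.

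(b) Discrete data are allowed. This is a property of change point contrasts. It fails for $m^{-1/2}\max_j|S_j|$, whose distribution function has jumps of order $m^{-1/2}$ if $S_j$ is a simple random walk.

(c) Fix a nondecreasing function $\beta(n)=n^{o(1)}$. Consider models that share the constants $C_q$, the bounds on $\mu$ and $h$, and a lower bound for $\sigma$. The proofs show that Theorem \ref{t1} is uniform over such models with $b\le\beta(n)$, and that Theorem \ref{t2} with $\hat\sigma=\sigma$ is uniform over those with $b\le\beta(m)$.
\end{remark}

\subsection{A corrected procedure}

\begin{algorithm}\label{alg}\leavevmode
\begin{itemize}
\item[] (\textit{Estimation}) Compute $\hat\sigma$ from $X_1,\dots,X_m$, and put $n=\lfloor m^{1/4}\rfloor$. Split $\widehat{\IF}_1,\dots,\widehat{\IF}_m$ into $\lfloor m/n\rfloor$ blocks of length $n$. Let $\bar R$ be the average range of the partial sums within a block, including the empty sum, and set $\hat\rho=\sqrt{2n/\pi}-\bar R/(2\hat\sigma)$.
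\item[] (\textit{Decision}) Reject as soon as $|\hat L_a|+\hat\rho\,g(a)/\sqrt m>c_\alpha$ for an available index $a$.
\end{itemize}
\end{algorithm}

\begin{theorem}\label{t3}
For a fixed model satisfying Assumptions \ref{a1} and \ref{a2}, and for each of the four statistics,
\[
\Pb\big(\hat Z_m(\hat\rho)>c_\alpha\big)=\alpha+O(m^{-1/2-\delta}).
\]
\end{theorem}

The critical values are the usual ones. In the sequential cases $\hat\rho$ uses only the stable sample, so the correction is $O_\Pb(m^{-1/2})$ under every alternative. Consistency and the limit distributions under local alternatives are therefore unchanged.

\subsection{Bootstrap}

The stationary bootstrap of Politis and Romano (1994) with mean block length $b$ generates a stationary series $X_t^*=X_{I_t}$. With probability $1/b$ the index $I_t$ is drawn uniformly from $\{1,\dots,m\}$, and otherwise $I_t=I_{t-1}+1$ modulo $m$. Given the data, the influence values of this series have long-run variance
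\[
\sigma_*^2=\sum_{j\in\Z}(1-1/b)^{|j|}\,\frac1m\sum_{t=1}^m\widehat{\IF}_t\widehat{\IF}_{t+j}\qquad(\text{indices modulo }m).
\]
Let $\hat Z_m^*$ be the statistic $\hat Z_m(0)$ computed from $X_1^*,X_2^*,\dots$ with $\sigma_*$ in place of $\hat\sigma$, and let $\Pb^*$ denote probability given the data.

\begin{theorem}\label{t4}
Fix a model satisfying Assumptions \ref{a1} and \ref{a2}. Let the mean block length satisfy $b\to\infty$ and $b=m^{o(1)}$. Then, for each of the four statistics and $0<c_0<c_1<\infty$,
\[
\sup_{c_0\le c\le c_1}\Big|\Pb^*\big(\hat Z_m^*\le c\big)-\Pb\big(\hat Z_m(0)\le c\big)\Big|=o_\Pb(m^{-1/2}).
\]
\end{theorem}

By Corollary \ref{c1}, the bootstrap is of smaller error order than the Brownian limit whenever $\rho\neq0$.

\section{Some specific change point problems}\label{sec4}

\subsection{Mean, variance and correlation}

Assumption \ref{a1} holds for causal ARMA processes whose innovations have all moments, for stationary irreducible aperiodic Markov chains on a finite set, and for geometrically contracting nonlinear autoregressions with all moments. A conditional expectation is within a factor two of the best $L^q$-approximation. H\"older's inequality therefore shows that the assumption passes from a series $Y_t$ to every polynomial in finitely many of its lags.

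The choices $X_t=Y_t$ and $X_t=(Y_t,Y_t^2)^\top$ with $h(x)=x_2-x_1^2$ give tests for the mean and the variance. Adding products gives correlations and autocorrelations, with $h$ truncated to $[-1,1]$. A regression coefficient is covered if its estimate is truncated to a compact interval with the true value in its interior. The long-run covariance matrix of $X_t$ may be singular, as only $\sigma>0$ is required.

\subsection{The constant $\rho$}

Let $S_j$ be the partial sums of i.i.d.\ variables with mean zero and variance one. Kac's formula $\E R_n=\sum_{j\le n}\E|S_j|/j$ gives
\[
\rho=-\frac{\zeta(1/2)}{\sqrt{2\pi}}-\sum_{j\ge1}\frac{\E|S_j|-\sqrt{2j/\pi}}{2j}.
\]
For normal data this is the constant $0.5826\ldots$ of Example \ref{ex1}. For random signs the reflection principle gives $\E\max_{0\le j\le n}S_j=\E|S_n|-\Pb(S_n\ge1)$, so that $\rho=1/2$. The two series have the same autocovariances. By Theorem \ref{t2} and Lemma \ref{anti} below, their rejection probabilities differ by the exact order $m^{-1/2}$. Hence no critical value determined by the autocovariances, such as one simulated from the matching Gaussian series, has level error $o(m^{-1/2})$ for both.

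Dependence can change the sign of the error. Let $X_t=e_t+A(e'_t-e'_{t-1})$ with independent random signs $e_t,e'_t$, so that $\sigma=1$. Evaluate the partial sums at a maximizer of $\sum_{t\le j}e_t$ and at one of its neighbours. This shows that the second term raises the expected maximum by at least $A/2-1$. Thus $\rho\le(3-A)/2$, and all four tests are liberal for $A>3$ and large $m$, even if $\sigma$ is known.

\section{Conclusion and outlook}\label{sec5}

To first order, a time series enters the null distribution of a change point test through $\sigma$. We have shown that to second order it enters through exactly one more number $\rho$, which can be estimated and which the block bootstrap reproduces.

The results are asymptotic, and we report no simulations. The exponent $\delta$ from our proof is very small, and the true order of the remainder is open. We have not treated vector-valued parameters, quantiles, open-end monitoring or self-normalized statistics. For a vector-valued parameter we expect $\rho$ to become a function of the direction of the contrast.

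\section*{References}
{\small
\begin{list}{}{\leftmargin1.5em\itemindent-1.5em\itemsep0pt\parsep0pt}
\item Antoch, J. and Hu\v skov\'a, M. (2001). Permutation tests in change point analysis. \emph{Statist. Probab. Lett.} 53, 37--46.
\item Asmussen, S., Glynn, P. and Pitman, J. (1995). Discretization error in simulation of one-dimensional reflecting Brownian motion. \emph{Ann. Appl. Probab.} 5, 875--896.
\item Aue, A. and Kirch, C. (2024). The state of cumulative sum sequential changepoint testing 70 years after Page. \emph{Biometrika} 111, 367--391.
\item Bastian, P. and Kutta, T. (2025). TWIN: Two window inspection for online change point detection. arXiv:2510.11348.
\item Berkes, I., Liu, W. and Wu, W. B. (2014). Koml\'os--Major--Tusn\'ady approximation under dependence. \emph{Ann. Probab.} 42, 794--817.
\item Borell, C. (1974). Convex measures on locally convex spaces. \emph{Ark. Mat.} 12, 239--252.
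\item Cai, Z.-J., Lu, C. and Zhang, Z.-S. (2026). Sharp Berry--Esseen bounds for weakly dependent sums under Bartlett studentization. arXiv:2612.05957.
\item Chu, C.-S. J., Stinchcombe, M. and White, H. (1996). Monitoring structural change. \emph{Econometrica} 64, 1045--1065.
\item Dette, H. and G\"osmann, J. (2020). A likelihood ratio approach to sequential change point detection for a general class of parameters. \emph{J. Amer. Statist. Assoc.} 115, 1361--1377. arXiv:1802.07696.
\item Fremdt, S. (2015). Page's sequential procedure for change-point detection in time series regression. \emph{Statistics} 49, 128--155.
\item Fuh, C.-D. (1997). Corrected diffusion approximations for ruin probabilities in a Markov random walk. \emph{Adv. Appl. Probab.} 29, 695--712.
\item Gobet, E. and Menozzi, S. (2010). Stopped diffusion processes: boundary corrections and overshoot. \emph{Stochastic Process. Appl.} 120, 130--162.
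\item G\"osmann, J., Kley, T. and Dette, H. (2021). A new approach for open-end sequential change point monitoring. \emph{J. Time Series Anal.} 42, 63--84.
\item G\"otze, F. and Hipp, C. (1983). Asymptotic expansions for sums of weakly dependent random vectors. \emph{Z. Wahrsch. Verw. Gebiete} 64, 211--239.
\item G\"otze, F. and K\"unsch, H. R. (1996). Second-order correctness of the blockwise bootstrap for stationary observations. \emph{Ann. Statist.} 24, 1914--1933.
\item James, B., James, K. L. and Siegmund, D. (1987). Tests for a change-point. \emph{Biometrika} 74, 71--83.
\item Jirak, M. (2025). Weak dependence and optimal quantitative self-normalized central limit theorems. arXiv:2504.14403.
\item Jirak, M., Wu, W. B. and Zhao, O. (2021). Sharp connections between Berry--Esseen characteristics and Edgeworth expansions for stationary processes. \emph{Trans. Amer. Math. Soc.} 374. arXiv:2007.05717.
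\item Kirch, C. (2007). Block permutation principles for the change analysis of dependent data. \emph{J. Statist. Plann. Inference} 137, 2453--2474.
\item Kirch, C. (2008). Bootstrapping sequential change-point tests. \emph{Sequential Anal.} 27, 330--349.
\item Lahiri, S. N. (2010). Edgeworth expansions for studentized statistics under weak dependence. \emph{Ann. Statist.} 38, 388--434.
\item Nagaev, S. V. (1970). On the speed of convergence in a boundary problem I, II. \emph{Theory Probab. Appl.} 15.
\item Politis, D. N. and Romano, J. P. (1994). The stationary bootstrap. \emph{J. Amer. Statist. Assoc.} 89, 1303--1313.
\item Politis, D. N. and Romano, J. P. (1995). Bias-corrected nonparametric spectral estimation. \emph{J. Time Series Anal.} 16, 67--103.
\item Pollard, D. (2002). \emph{A User's Guide to Measure Theoretic Probability}. Cambridge University Press.
\item Sakhanenko, A. I. (2006). Estimates in the invariance principle in terms of truncated power moments. \emph{Siberian Math. J.} 47, 1113--1127.
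\item Siegmund, D. (1979). Corrected diffusion approximations in certain random walk problems. \emph{Adv. Appl. Probab.} 11, 701--719.
\item Siegmund, D. (1985). \emph{Sequential Analysis}. Springer.
\item Wu, W. B. (2005). Nonlinear system theory: another look at dependence. \emph{Proc. Natl. Acad. Sci. USA} 102, 14150--14154.
\end{list}}

\appendix
\section{Technical details}

\subsection{Preliminaries}

Put $\xi_t=\IF_t/\sigma$ and $S_j=\xi_1+\dots+\xi_j$, and let $x$ be the polygon through the points $(j/m,S_j/\sqrt m)$. We write $\E^\pm$ for the average of the expectations obtained from the series $\xi$ and $-\xi$.

A quantity is \emph{negligible} if it is $O(m^{-A})$ for every $A$. We write $Y\prec y$ or $Y=O_\prec(y)$ if $\Pb(|Y|>m^\epsilon y)$ is negligible for every $\epsilon>0$. All variables bounded in this way have second moments at most a power of $m$. So these bounds can be integrated, and we discard events of negligible probability without comment. The letter $C$ denotes constants that may change from line to line. In an exponent it is an absolute constant.

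Let $\beta(m)=m^{o(1)}$ be nondecreasing and bound $b$ and $\ell$, and put $M=\lceil\beta(m)\log^2m\rceil\prec1$. The \emph{truncated series} replaces $X_t$ by $\E[X_t\mid\varepsilon_{t-M+1},\dots,\varepsilon_t]$. By Assumption \ref{a1}, this changes the partial sums (in every $L^q$) and the long-run variance by negligible amounts. Splitting into residue classes modulo $M$ and using Rosenthal's inequality, we obtain for $n=O(m)$
\begin{equation}\label{mom}
\Big\|\sum_{t=1}^n(X_t-\mu)\Big\|_q=O(\sqrt{Mn}),\qquad\text{and also}\qquad\Var S_n=n+O(M^2).
\end{equation}

We need a strong approximation with a bound on the failure probability. The conditioning argument in the next proof is due to Berkes et al.\ (2014).

\begin{lemma}\label{kmt}
On any bounded interval, $x$ can be coupled with a standard Brownian motion $W$ so that $\|x-W\|_\infty\prec m^{-1/2}$.
\end{lemma}

\begin{proof}
We use the following theorem [see Sakhanenko (2006)]. For $q>2$, independent centered variables $Y_i$ can be coupled with independent centered normal variables $N_i$ of the same variances so that $\E\max_j|\sum_{i\le j}(Y_i-N_i)|^q\le C(q)\sum_i\E|Y_i|^q$.

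Pass to the truncated series, and collect the innovations in consecutive groups $E_j$ of size $M$. The sum $U_j$ of the $\xi_t$ in group $j$ is a function of $(E_{j-1},E_j)$. Given $\mathcal G=\sigma(E_{3i}:i\in\Z)$, the sums $Y_i=U_{3i+1}+U_{3i+2}+U_{3i+3}$ are independent, and so are $U_{3i+1}$ and $U_{3i+3}$. Hence
\[
\E[Y_i\mid\mathcal G]=f(E_{3i})+f'(E_{3i+3}),\qquad\Var(Y_i\mid\mathcal G)=v(E_{3i})+v'(E_{3i+3})
\]
for certain functions $f,f',v,v'$. The last two summands are independent and have a nonnegative sum. After moving a constant from one to the other, both are nonnegative.

Apply Sakhanenko's theorem given $\mathcal G$. The resulting normal variables can be written as $\sqrt{v(E_{3i})}N_i+\sqrt{v'(E_{3i+3})}N'_{i+1}$, with i.i.d.\ standard normal $N_i,N_i'$ independent of $\mathcal G$. Up to two boundary terms, this couples the partial sums of the $Y_i$ with those of the i.i.d.\ centered variables
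\[
(f+f')(E_{3i})+\sqrt{v(E_{3i})}\,N_i+\sqrt{v'(E_{3i})}\,N_i' .
\]
Their variance is $\Var Y_0+2\Cov(Y_0,Y_1)$, which equals $3M$ up to a negligible term. A second application of the theorem produces $W$. Before division by $\sqrt m$, the two coupling errors, the boundary terms and the oscillations between multiples of $3M$ have $L^q$-norm $O(Mm^{1/q})$. As $q$ is arbitrary, the lemma follows.
\end{proof}

\begin{lemma}\label{anti}
Let $c'>0$, and let $Y$ be a continuous convex functional of $W$ with $Y\le Z+c'/4$. Then the distribution function of $Y$ is Lipschitz on $[c',\infty)$, with a constant that does not depend on $Y$. Moreover, the difference quotients of the distribution function of $Z$ are bounded away from zero on compact subintervals of $(0,\infty)$.
\end{lemma}

\begin{proof}
Gaussian measures are log-concave [Borell (1974)], so the distribution function $F$ of $Y$ is log-concave. Also $F(c'/2)\ge\Pb(Z\le c'/4)>0$. The slopes of $\log F$ beyond $c'$, and hence those of $F$, are therefore at most $2|\log\Pb(Z\le c'/4)|/c'$. For $Y=Z$ the function $\log F$ is finite, negative and concave on $(0,\infty)$ and tends to zero. It is thus strictly increasing, and its slopes below $c$ are at least $\log F(c+1)-\log F(c)>0$.
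\end{proof}

\subsection{The origin of the constant}

Partition a bounded interval $[0,t_1]$ into \emph{windows} with endpoints in $m^{-1}\Z$. The \emph{summary} of a path $x$ on an interval $[v,v']$ is
\[
(y,z^+,z^-)=\Big(x(v')-x(v),\ \max_{[v,v']}x-x(v),\ \min_{[v,v']}x-x(v)\Big).
\]
Let $\Pi x$ be the vector of the summaries of all windows. Let $\Pi^rx$ be the same vector with every $z^\pm$ replaced by $z^\pm\pm r/\sqrt m$.

\begin{proposition}\label{core}
There is a number $\tilde\rho\prec1$, depending only on $m$ and on the law of the series, with the following property. Let $B=m^\gamma$ with $0<\gamma\le1/200$. Suppose that all windows have length at least $1/B$, and that $G$ and its partial derivatives up to order four are bounded by $B$. Then
\[
\E^\pm G(\Pi^{\tilde\rho}x)-\E G(\Pi W)\prec B^Cm^{-1/2-1/200}.
\]
\end{proposition}

\begin{proof}
All summaries are $\prec1$. After a smooth cutoff, which changes the derivative bounds by a constant factor, we may assume that $G$ vanishes if some $|z^\pm|$ exceeds $B$. Put
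\[
\Delta=\lfloor m^{19/20}\rfloor/m,\qquad\Delta_0=m^{-1/100}.
\]
Divide each window into two \emph{end blocks} with lengths in $[\Delta_0,2\Delta_0]$ and, between them, \emph{inner blocks} of length $\Delta$.

Let $\Omega$ be the event that in every window the block maxima of $W$ and its two end values are pairwise more than $m^{-1/4}$ apart, and that the same holds for the block minima. The maximum on a block, measured from either end of the block, has density $O(\Delta^{-1/2})$ and is independent of the increments outside the block. Hence $\Pb(\Omega^c)=O(\Delta^{-5/2}m^{-1/4})=O(m^{-1/8})$.

All paths below are within $O_\prec(\Delta^{-1}m^{-1/2})$ of $W$. On $\Omega$ they therefore attain the extrema of each window in the same blocks as $W$. In Steps 1 and 2, the event $\Omega^c$ and the quadratic Taylor terms contribute
\[
O_\prec\big(B^C(\Delta^{-1}m^{-5/8}+\Delta^{-2}m^{-1})\big),
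\]
which is within the asserted bound. We omit these errors from the formulas.

\emph{Step 1: making the blocks independent.} Use the truncated series, and take $W$ from Lemma \ref{kmt}. Define $\tilde\xi_t$ and $\tilde x$ by replacing, separately for each block, the innovations that precede the block by independent copies. Then $\tilde\xi_t=\xi_t$ except in the first $M$ steps of a block. The sum $D_i$ of $(\xi_t-\tilde\xi_t)/\sqrt m$ over block $i$ is centered and $\prec m^{-1/2}$. Let $x^\circ$ be the path obtained by setting $\xi_t=0$ within $2M$ steps of the block boundaries. It is independent of $(D_i)_i$.

On $\Omega$ neither $x$ nor $\tilde x$ attains a window extremum in the first $M$ steps of a block. Otherwise there would be a near tie with the preceding block or with the initial value of the window. Each coordinate of $\Pi x-\Pi\tilde x$ is therefore a sum of some of the $D_i$, and $x^\circ$ determines which ones. Expanding $G$ around $\Pi x^\circ$ shows that $G(\Pi x)-G(\Pi\tilde x)$ is a linear form in $(D_i)_i$ whose coefficients are functions of $x^\circ$. This form has mean zero. So we may replace $x$ by a path $\tilde x$ whose blocks are independent pieces of the stationary series.

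\emph{Step 2: exchanging single blocks.} Couple the blocks of $\tilde x$ with Brownian pieces by Lemma \ref{kmt}, independently for different blocks, and now let $W$ be the concatenation of these pieces. Let $\pi_i$ and $\pi_i^\circ$ be the summaries of $\tilde x$ and $W$ on block $i$, so that $|\pi_i-\pi_i^\circ|\prec m^{-1/2}$. Let $W^{(i)}$ have the increments of $\tilde x$ on block $i$ and those of $W$ elsewhere.

On $\Omega$, the window summaries are the same linear function of the block summaries for all these paths. Thus $\Pi\tilde x-\Pi W=\sum_i(\Pi W^{(i)}-\Pi W)$, and Taylor's formula gives
\begin{equation}\label{add}
\E^\pm G(\Pi x)-\E G(\Pi W)=\sum_i\E^\pm\big[H_i(\pi_i)-H_i(\pi_i^\circ)\big].
\end{equation}
Here $H_i(\pi)$ is the mean of $G$ when block $i$ has summary $\pi=(y,z^+,z^-)$ and all other blocks are Brownian. The possible summaries form a convex set, so differences of $H_i$ can be bounded through gradients.

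Suppose that $H^0$ depends on $y$ only and has four derivatives bounded by $B'$. For a block of length $l$ we then have
\begin{equation}\label{smooth}
\E^\pm\big[H^0(y_i)-H^0(y_i^\circ)\big]\prec B'(m^{-1}+m^{-1/2}l^{3/2}).
\end{equation}
To see this, expand $H^0$ at zero to third order. The odd moments vanish under $\E^\pm$, the second moments differ by $O(M^2/m)$ by \eqref{mom}, and the derivative of the remainder is $O(B'|y|^3)$.

\emph{Step 3: end blocks.} Define $H^0_i(y)$ like $H_i$, but take the extrema of the window only over its part outside the block. This function has four derivatives of order $B$. The integrands of $H_i$ and $H_i^0$ agree unless an extremum of the remaining Brownian piece is within $2|\pi|$ of its value at the junction with the block. This has probability $O(B|\pi|)$. For $|\pi|\prec\Delta_0^{1/2}$, the gradient of $H_i-H_i^0$ is therefore $\prec B^C\Delta_0^{1/2}$. With $\partial=\partial_{z^+}-\partial_{z^-}$ and \eqref{smooth} we obtain
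\begin{equation}\label{end}
\E^\pm\big[H_i(\pi_i)-H_i(\pi_i^\circ)\big]\prec B^Cm^{-1/2}\Delta_0^{1/2},\qquad\E\,\partial H_i(\pi_i^\circ)\prec B^C\Delta_0^{1/2}.
\end{equation}

\emph{Step 4: inner blocks.} Condition on the other windows, and write
\[
G(y,z^+,z^-)=\iint G_e(y)\,I\{e_-<z^-,\ z^+<e_+\}\,de_-\,de_+,\qquad G_e(y)=-\partial_{z^+}\partial_{z^-}G(y,e_+,e_-).
\]
Only $-B\le e_-<0<e_+\le B$ contribute. Let $\tau,\tau'\ge\Delta_0$ be the lengths of the parts of the window before and after the block. Consider Brownian motion killed on leaving $(e_-,e_+)$. Let $p$ be its density at time $\tau$ when it starts at $0$, and let $q(v)$ be the mean of $G_e$ at time $\tau'$ when it starts at $v$.

By odd reflection, $p$ and $q$ extend to smooth functions on $\R$ that vanish at $e_\pm$. The sine series of $p$, and the representation of $q$ as a Gaussian convolution of a bounded function, give for $j\le4$
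\[
\|p^{(j)}\|_\infty\le C\tau^{-(j+1)/2}e^{-\tau/(e_+-e_-)^2},\qquad\|q^{(j)}\|_\infty\le CB\,\tau'^{-j/2}.
\]
By the Markov property, the conditional version of $H_i$ is
\[
\iint I\{e_+-e_->z^+-z^-\}\int_{e_--z^-}^{e_+-z^+}p(v)\,q(v+y)\,dv\;de_-\,de_+ .
\]
We only need $|\pi|\prec\Delta^{1/2}$. The indicator can then be dropped, since $p$ and its derivatives are negligible where it vanishes.

Write the inner integral as the integral over $(e_-,e_+)$, which depends on $y$ only, minus two boundary pieces. The upper piece is
\[
\int_0^{z^+}p(e_+-u)\,q(e_+-u+y)\,du=p'(e_+)q'(e_+)\,\psi(y,z^+)+\text{remainder},\qquad\psi(y,z)=\frac{z^3}3-\frac{yz^2}2 ,
\]
and the gradient of the remainder is $O(B\Delta_0^{-2}|\pi|^3)$. The lower piece has the same form with $\psi(-y,-z^-)$. Integrating over $e_\pm$ and the other windows yields constants $k_i^\pm$ with
\begin{equation}\label{dec}
H_i(\pi)=H_i^0(y)+k_i^+\psi(y,z^+)+k_i^-\psi(-y,-z^-)+H_i^1(\pi).
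\end{equation}
Here $H_i^0$ has four derivatives of order $B^C\Delta_0^{-2}$, and $\nabla H_i^1\prec B^C\Delta_0^{-2}\Delta^{3/2}$.

All inner blocks have the same law. We can therefore define $\tilde\rho$ by
\[
\E^\pm\psi(y_i,z_i^+)-\E\psi(y_i^\circ,z_i^{\circ+})=-\frac{\tilde\rho}{\sqrt m}\cdot\frac\Delta2 ,
\]
and the coupling shows that $\tilde\rho\prec1$. Because of the average over signs, the same identity holds for $\psi(-y,-z^-)$. For a Brownian block $z^+$ and $z^+-y$ are both distributed as $|y|$, so that $\E\,\partial_z\psi=\E[z^+(z^+-y)]=\Delta/2$. Now \eqref{smooth} and \eqref{dec} give
\[
\E^\pm\big[H_i(\pi_i)-H_i(\pi_i^\circ)\big]=-\frac{\tilde\rho}{\sqrt m}\,\E\,\partial H_i(\pi_i^\circ)+O_\prec\big(B^Cm^{-1/2}\Delta_0^{-2}\Delta^{3/2}\big).
\]

\emph{Step 5: summation.} Insert this and \eqref{end} into \eqref{add}. There are $O(1/\Delta)$ inner blocks and $O(B)$ end blocks, and both $\Delta_0^{-2}\Delta^{1/2}$ and $\Delta_0^{1/2}$ are at most $m^{-1/200}$. Each window extremum of $W$ lies almost surely in exactly one block. Hence $\sum_i\E\,\partial H_i(\pi_i^\circ)=\E\,\bar\partial G(\Pi W)$, where $\bar\partial$ is the sum of the operators $\partial$ of all windows. Finally,
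\[
\E^\pm G(\Pi^{\tilde\rho}x)=\E^\pm G(\Pi x)+\frac{\tilde\rho}{\sqrt m}\,\E\,\bar\partial G(\Pi W)+O_\prec(B^C/m)
\]
by Taylor's formula and Lemma \ref{kmt}. The two terms containing $\tilde\rho$ cancel.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t1}]
Let $m\le n\le2m$. Apply Proposition \ref{core} with the single window $[0,n/m]$, a small $\gamma$, and $G=z^+$ cut off smoothly at the order $B$. We have $\E^\pm\max_{0\le j\le n}S_j=\E R_n/(2\sigma)$ and $\E\max_{[0,t]}W=\sqrt{2t/\pi}$. Thus $\rho_n=\tilde\rho+O(m^{-1/201})$. The number $\tilde\rho$ does not depend on $n$, so $\rho_n-\rho_m=O(m^{-1/201})$ for all $n\in[m,2m]$. Summing over dyadic scales proves the theorem.
\end{proof}

This also shows that $\tilde\rho-\rho=O(m^{-1/201})$. From now on we use Proposition \ref{core} with $\rho$ in place of $\tilde\rho$ and $1/201$ in place of $1/200$.

\subsection{Smooth functions of maxima}

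Put $K=m^\kappa$ and $\Lambda=m^{\kappa'}$. We first choose $\kappa>0$ so small that the powers $K^C$ below are absorbed by the explicit negative powers of $m$. We then choose $\kappa'>0$ so small that the powers $\Lambda^C$ are absorbed by the explicit negative powers of $K$. Fix windows with lengths in $[1/K,2/K]$ such that $1$ is an endpoint.

For $p\in\{1,2\}$, a \emph{rectangle} is a product $J_1\times\dots\times J_p$ of distinct windows in increasing order. An \emph{objective} is a function
\[
\Psi(a,x)=e(a)+u_0(a)x(1)+\sum_{j=1}^pu_j(a)x(s_j),
\]
where $a=(s_1,\dots,s_p)$ ranges over a union of rectangles. We require that the coefficients and their Lipschitz constants are $O(\L^{}\!\!\!\;ambda^C)$, that is, at most a constant times $\Lambda^C$, and that each $u_j$ with $j\ge1$ has constant sign and $|u_j|\ge1/C$.

Let $\ext_jx$ be the maximum of $x$ on $J_j$ if $u_j>0$, and the minimum otherwise. With $a_0$ the centre of a rectangle, its \emph{frozen value} is $e(a_0)+u_0(a_0)x(1)+\sum_ju_j(a_0)\ext_jx$. This is an affine function of $\Pi x$.

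\begin{lemma}\label{stick}
With probability $1-O(K^{-1/6})$ the following statements hold for the path $W$.
\begin{itemize}
\item[(i)] The frozen value of one rectangle, the \emph{winner}, exceeds all others by at least $K^{-8/9}$.
\item[(ii)] If $\ext_jW$ is attained at $\tau_j$ in the $j$th window of the winner, then $|W(\tau_j)-W(t)|\ge K^{1/9}|t-\tau_j|$ throughout this window.
\item[(iii)] With $a^*=(\tau_1,\dots,\tau_p)$, the difference $\Psi(a^*,W)-\Psi(a,W)$ is at least $K^{1/10}|a-a^*|$ on the winner and at least $1/K$ on all other rectangles.
\end{itemize}
\end{lemma}

\begin{proof}
Freezing changes the objective by $O_\prec(\Lambda^C/K)$, and moving the coefficients from $a^*$ to $a$ changes it by $O_\prec(\Lambda^C)|a-a^*|$. So (iii) follows from (i) and (ii).

Fix a window $J$ and a position $j$, and assume by symmetry that $u_j>0$. Rescale $W$ on $J$ to a standard Brownian motion on $[0,1]$, with end value $y$ and maximum $z$. Let $\mathcal F$ be generated by $y$ and the increments of $W$ outside $J$. Let $E_{J,j}$ be the event that some rectangle with $J$ in position $j$ has a larger frozen value than all rectangles not involving $J$. It has the form $\{z>\lambda\}$ with an $\mathcal F$-measurable $\lambda\ge\max(0,y)$. On this event the best rectangle involves $J$, and therefore
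\begin{equation}\label{four}
\sum_{J,j}\Pb(E_{J,j})\le4 .
\end{equation}

Put $\vartheta=K^{-7/18}$. The maximum of a Brownian bridge satisfies $\Pb(z>v\mid y)=e^{-2v(v-y)}$ for $v\ge\max(0,y)$, so its hazard rate is $4v-2y$. Since $y,z\prec1$, it follows up to a negligible term that
\begin{equation}\label{haz}
\Pb\big(E_{J,j},\ z\le\lambda+\sqrt\vartheta\big)\prec\sqrt\vartheta\;\Pb(E_{J,j}).
\end{equation}
If (i) fails, some window of the best rectangle does not occur in the second best. For this window $\lambda<z\le\lambda+C\vartheta$, which is covered by \eqref{haz}.

For (ii) we use the decomposition of Brownian motion at its maximum, as in Asmussen et al.\ (1995). Given $y$, $z$ and the time $\tau$ of the maximum, the two pieces seen from the maximum are three-dimensional Bessel bridges. One runs from $0$ to $z$ in time $\tau$, the other from $0$ to $z-y$ in time $1-\tau$.

The first has the law of $t\mapsto t\,|v/\tau+W_3(1/t-1/\tau)|$, where $W_3$ is a Brownian motion in $\R^3$ and $|v|=z$. Such a motion started at distance $d_0$ from the origin hits the centered ball of radius $d_1<d_0$ with probability $d_1/d_0$. So the bridge falls below the line $C\vartheta t$ with probability at most $C\vartheta/z$. For the second bridge the bound is $C\vartheta/(z-y)$. If $z>\lambda+\sqrt\vartheta$, the inequality in (ii) thus fails on $J$ with conditional probability $O(\sqrt\vartheta)$. By \eqref{four} and \eqref{haz}, the total failure probability is $\prec K^{-7/36}$.
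\end{proof}

For an objective $\Psi$ put
\[
A(x)=\max_a\Psi(a,x),\qquad A^\rho(x)=\max_a\Big\{\Psi(a,x)+\frac\rho{\sqrt m}\sum_{j=1}^p|u_j(a)|\Big\}.
\]

\begin{lemma}\label{weak}
Let $A_+$ and $A_-$ come from two objectives. Let $f:\R^2\to\R$ and its derivatives up to order four be $O(\Lambda^C)$. Then
\[
\E^\pm f\big(A^\rho_+(x),A^\rho_-(x)\big)=\E f\big(A_+(W),A_-(W)\big)+O(m^{-1/2}K^{-1/11}).
\]
\end{lemma}

\begin{proof}
For each objective define a smooth function of the summaries by
\[
\tilde A=K^{-2}\log\sum_{\text{rectangles}}\exp(K^2\cdot\text{frozen value}).
\]
The function $G=f(\tilde A_+,\tilde A_-)$ has four derivatives of order $K^C$. Proposition \ref{core} therefore gives $\E^\pm G(\Pi^\rho x)-\E G(\Pi W)=O(m^{-1/2}/K)$.

Couple $x$ and $W$ by Lemma \ref{kmt}; the series $-\xi$ is treated in the same way. Work on the event of Lemma \ref{stick}, and put
\[
D=u_0(a^*)(x-W)(1)+\sum_ju_j(a^*)(\ext_jx-\ext_jW)+\frac\rho{\sqrt m}\sum_j|u_j(a^*)|,
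\]
with the extrema taken over the windows of the winner. By (ii) and (iii), both the maximizer in $A^\rho(x)$ and the vector of extremal times of $x$ are within $O_\prec(\Lambda^Cm^{-1/2}K^{-1/10})$ of $a^*$. Replacing the coefficients in this neighbourhood by their values at $a^*$ gives
\[
A^\rho(x)-A(W)=D+O_\prec(\Lambda^Cm^{-1/2}K^{-1/10}).
\]
By (i), $\tilde A$ equals the frozen value of the winner up to a negligible term, at both $\Pi^\rho x$ and $\Pi W$. Hence
\[
\tilde A(\Pi^\rho x)-\tilde A(\Pi W)=D+O_\prec(\Lambda^Cm^{-1/2}/K),\qquad\tilde A(\Pi W)-A(W)\prec\Lambda^C/K .
\]
By Taylor's formula, the increments of $f(A_+,A_-)$ and of $G$ in passing from $W$ to $x$ differ by $O_\prec(\Lambda^Cm^{-1/2}K^{-1/10})$. On the exceptional event, which has probability $O(K^{-1/6})$, both increments are $\prec\Lambda^Cm^{-1/2}$. Taking expectations proves the lemma.
\end{proof}

\subsection{Characteristic functions}

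In this subsection we use the truncated series. A \emph{cell} is a set of $N=M^3$ consecutive indices, and its \emph{core} consists of all but the first $M$ and the last $M$ of them. Replacing the innovations in the core by independent copies changes only variables $\xi_t$ of this cell. The resulting change $D$ of their sum depends only on the innovations of the cell and the copies. Put
\[
\nu(u)=1-\E\cos(uD),\qquad\mathcal R(\vartheta)=\{u\in\R:\nu(u)\le\vartheta^2\}.
\]

\begin{lemma}\label{cf}
(a) Let $U_l$ be the sums of the $\xi_t$ over disjoint cells. Let the variables $u_l$ depend only on innovations outside these cells, and let $Y$ depend only on innovations outside their cores. Then
\[
\Big|\E\exp\Big(iY+i\sum_lu_lU_l\Big)\Big|\le\E\exp\Big(-\frac12\sum_l\nu(u_l)\Big).
\]
(b) For large $m$, two points of $\mathcal R(\vartheta)$ at distance at most $1/N$ are at distance at most $2\vartheta$. In particular, for $v\ge1$ the set $\mathcal R(\vartheta)\cap[-v,v]$ is covered by $O(vN)$ intervals of length $2\vartheta$.
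\end{lemma}

\begin{proof}
(a) Take the conditional expectation given all innovations outside the cores. Its squared modulus is the conditional mean of $\exp(i\sum_lu_lD_l)$, where the $D_l$ are the changes described above. They are i.i.d.\ and independent of the innovations outside the cells. Given the latter, the squared modulus therefore has mean $\prod_l(1-\nu(u_l))$, and each factor is nonnegative. The Cauchy--Schwarz inequality gives the claim.

(b) The variable $D$ is the difference of two independent sums of $N-O(M)$ terms, plus $O(M)$ further terms. By \eqref{mom}, $\E D^2\sim2N$ and $\E D^4=O(M^2N^2)$. The inequality $1-\cos v\ge v^2/2-v^4/24$ yields $\nu(u)\ge u^2$ for $|u|\le1/N$. Finally, $\sqrt{2\nu(u)}=\|1-e^{iuD}\|_2$ is even and subadditive.
\end{proof}

\subsection{Proof of Theorem \ref{t2}}

\emph{Step 1: linearization.} For a subsample of $j$ observations we have $j|\hat\theta-h(\mu)|\prec\sqrt j+m^{1/4}$. This follows from \eqref{mom} if $j\ge m^{1/4}$, and from the polynomial growth of $h$ otherwise.

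Next expand \eqref{sig} around $\mu$. The bias due to the kernel is negligible since $\ell/(b\log m)\to\infty$, and centering and end effects are $O_\prec(1/m)$ since $\ell\prec1$. Hence
\[
\frac{\hat\sigma}{\sigma}=1+\frac{\eta}{\sqrt m}+O_\prec(1/m),\qquad\eta=\frac1{\sqrt m}\sum_{t=1}^m\eta_t ,
\]
where $\eta_t$ is a centered quadratic polynomial in $X_{t-\ell},\dots,X_t$ with $\|\eta_t\|_q\prec1$ for every $q$. If $\hat\sigma=\sigma$, take $\eta_t=0$.

Consequently, a contrast in which one of the two subsamples has fewer than $2m/\Lambda$ observations is $\prec\Lambda^{-1/2}$. The same holds for $L_a(W)$. Such indices do not affect the events in the theorem. From now on $a$ ranges over the union of those rectangles on which both subsamples have at least $m/\Lambda$ observations. For these indices,
\begin{equation}\label{lin}
\hat L_a=L_a(x)+m^{-1/2}V_a+O_\prec(\Lambda^C/m).
\end{equation}
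Here $V_a$ is a quadratic form in $\eta$ and in the values of $m^{-1/2}\sum_{j\le m\cdot}(X_j-\mu)$ at time $1$ and at the coordinates of $a$. Its coefficients are $O(\Lambda)$, with Lipschitz constants $O(\Lambda^2)$. We interpolate this process linearly. Maximizing over all $a$ instead of grid points then costs $O_\prec(\Lambda^C/m)$.

Now pass to the truncated series, recentering the $\eta_t$. In $V_a$, but not in $L_a(x)$, we also delete all summands with index at most $m_0=\lfloor m/\Lambda^3\rfloor$. This changes $V_a$ by $O_\prec(\Lambda^{-1/2})$. The total error in \eqref{lin} is then $\prec m^{-1/2}\Lambda^{-1/2}$. It can be absorbed by changing $c$ by $\pm m^{-1/2}\Lambda^{-1/3}$, and by Lemma \ref{anti} this changes $\Pb(Z_m(r-\rho)\le c)$ by the same order.

Let $\lambda_a$ be the value of $L_a$ at the constant function $1$. It lies between $1/(C\Lambda)$ and $C$. Define two objectives and their maxima by
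\begin{gather*}
\Psi_\pm(a,x)=\frac{\pm L_a(x)-c+(r-\rho)g(a)/\sqrt m}{\lambda_a},\qquad A_\pm=\max_a\Psi_\pm(a,W),\\
\hat A_\pm=\max_a\Big\{\Psi_\pm(a,x)+\frac{\rho\,g(a)\pm V_a}{\lambda_a\sqrt m}\Big\},
\end{gather*}
where $x$ and $W$ are coupled by Lemma \ref{kmt}. Then $\hat A_\pm-A_\pm\prec\Lambda^2m^{-1/2}$. Without the term $V_a$, the variable $\hat A_\pm$ would be $A_\pm^\rho(x)$. It remains to prove, uniformly in $c\in[c_0/2,2c_1]$ and $|r|\le c_1$, that
\begin{equation}\label{goal}
\Pb(\hat A_+\le0,\ \hat A_-\le0)=\Pb(A_+\le0,\ A_-\le0)+O(m^{-1/2}/\Lambda).
\end{equation}

We shall use the bound
\begin{equation}\label{kink}
\Pb(|A_++A_-|\le\epsilon)=O(\epsilon).
\end{equation}
To verify it, note that $(A_++A_-)/2=\min_y\max(A_++y,A_--y)$. On the event in \eqref{kink}, the convex functional $\min_y\max_a\{|L_a(W)+y\lambda_a|+(r-\rho)g(a)/\sqrt m\}$ is therefore within $C\epsilon$ of $c$. Now apply Lemma \ref{anti}.

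\medskip
\emph{Step 2: no lattice effect.} Put $Y_1=\min(\hat A_+,-\hat A_-)$ and $Y_2=-\hat A_-$. Let $Y$ be either of them, with characteristic function $\varphi$. We claim that
\begin{equation}\label{high}
\sup\big\{|\varphi(u\sqrt m)|:\ 1/N\le|u|\le\Lambda^3\big\}=O(K^{-1/6}).
\end{equation}

At the left endpoint $v_k$ of the $k$th window place a \emph{stretch} of $\lfloor m^{1/10}/N\rfloor$ cells, and let $T_k$ be the sum of the $\xi_t$ in it. Define $x^\circ$ and $V_a^\circ$ by deleting all summands that involve an observation from a stretch. Let $\hat A_\pm^\circ$ be the corresponding maxima, with measurably chosen maximizers $a_\pm^\circ$. Both $x-x^\circ$ and $V_a-V_a^\circ$ are $\prec K^2m^{-2/5}$.

Outside an event of probability $O(K^{-1/6})$ we may assume three things. The conclusions of Lemma \ref{stick} hold for $\Psi_\pm$, with maximizers $a^*_\pm$. By the arcsine law, the extremal times of $W$ in every window are at distance at least $m^{-1/3}$ from its endpoints. By \eqref{kink}, $|A_++A_-|>m^{-1/3}$.

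By Lemma \ref{stick}(iii), the maximizers in $\hat A_\pm$ and $\hat A_\pm^\circ$ are then within $K^3m^{-2/5}$ of $a_\pm^*$. The path $x-x^\circ$ is constant within this distance of each coordinate of $a^*_\pm$. Moreover, $\hat A_++\hat A_-$ and $\hat A^\circ_++\hat A^\circ_-$ have the same sign. It follows that
\[
Y=Y^\circ+\frac1{\sqrt m}\sum_kg_kT_k+O_\prec(K^Cm^{-4/5}),\qquad g_k=\frac{L_{a^\circ}(I_{(v_k,\infty)})}{\lambda_{a^\circ}},
\]
where $Y^\circ$ is formed from $\hat A^\circ_\pm$ and $a^\circ$ is the maximizer that is active in $Y^\circ$.

The variables $Y^\circ$ and $g_k$ do not depend on the innovations in the stretches, apart from the last cell of each stretch. Lemma \ref{cf}(a), applied to the other cells, gives
\[
|\varphi(u\sqrt m)|\le\E\exp\Big(-\frac{m^{1/10}}{3N}\max_k\nu(ug_k)\Big)+O(K^{-1/6}).
\]
At least one stretch lies inside the second subsample of $a^\circ$. For this stretch $g_k=-\phi(a^\circ)$, where $\phi(a)$ equals
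\[
\frac s{t-s},\qquad\frac1{t-s},\qquad\frac1{t-1},\qquad\frac s{1-s}
\]
in the cases (D), (P), (Q) and (C). The exponential is negligible unless $u\phi(a^\circ)\in\mathcal R(m^{-1/25})$. The function $\phi$ is $O(\Lambda)$ and has Lipschitz constant $O(\Lambda^2)$. By Lemma \ref{cf}(b), this event thus forces $\phi(a_+^*)$ or $\phi(a_-^*)$ into one of $O_\prec(\Lambda^4)$ fixed intervals of length $O_\prec(m^{-1/25})$.

Now $a^*_\pm$ is one of $O(K^2)$ vectors of extremal times. The coordinates of each such vector are independent and have rescaled arcsine laws. The function $\phi$ is monotone in the last coordinate, with derivative bounded away from zero. So $\phi(a_\pm^*)$ falls in a given interval of length $l$ with probability $O(K^2\sqrt{Kl})$. The event in question has probability $\prec K^Cm^{-1/50}$, which proves \eqref{high}.

\medskip
\emph{Step 3: smoothing the indicator.} All time points in $L_a$ exceed $m_0/m$. By the definition of $\lambda_a$, the variable $Y-S_{m_0}/\sqrt m$ therefore does not depend on the innovations with index at most $m_0/2$. Lemma \ref{cf}(a), applied to $\lfloor m_0/(2N)\rfloor$ initial cells, shows that $\varphi(\omega)$ is negligible unless $\omega/\sqrt m\in\mathcal R(\Lambda^2/\sqrt m)$.

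Since $\nu(0)=0$, part (b) of that lemma shows that the remaining frequencies with $2\Lambda^2<|\omega|\le\Lambda^3\sqrt m$ satisfy $|\omega|\ge\sqrt m/N$. They have Lebesgue measure $\prec\Lambda^5$. By \eqref{high},
\begin{equation}\label{int}
\int_{2\Lambda^2<|\omega|\le\Lambda^3\sqrt m}\frac{|\varphi(\omega)|}{|\omega|}\,d\omega\prec m^{-1/2}\Lambda^5K^{-1/6}.
\end{equation}

Fix an even Schwartz function whose Fourier transform equals $1$ on $[-2,2]$, and let $\chi(v)$ be its integral over $(-\infty,\Lambda^2v]$. Then $\chi(-v)=1-\chi(v)$ and $\chi'=O(\Lambda^2)$. Esseen's smoothing inequality with cutoff $\Lambda^3\sqrt m$ and \eqref{int} give
\[
\sup_v\big|\Pb(Y\le v)-\E\chi(v-Y)\big|=O(m^{-1/2}/\Lambda).
\]
In particular the atoms of $Y_2$ are at most of this order. Since $I\{\hat A_+\le0,\hat A_-<0\}=I\{Y_1\le0\}-I\{Y_2\le0\}$, the left-hand side of \eqref{goal} equals $\E f(\hat A_+,\hat A_-)+O(m^{-1/2}/\Lambda)$, where
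\[
f(v,v')=\{1-\chi(v)-\chi(v')\}\,I\{v+v'<0\}.
\]
The same holds for $A_\pm$. In that case $W(m_0/m)$ is an independent summand of $Y$, so that $|\varphi(\omega)|\le\exp(-\omega^2m_0/(2m))$.

Let $\tilde f$ arise from $f$ by smoothing the indicator, as a function of $v+v'$, on the scale $|v+v'|\le\Lambda^{-6}$. It is symmetric and has four derivatives of order $\Lambda^C$. The first factor of $f$ vanishes on the line $v+v'=0$. Hence $f-\tilde f$ has Lipschitz constant $O(\Lambda^2)$, and it vanishes for $|v+v'|>\Lambda^{-6}$. By \eqref{kink},
\[
\E(f-\tilde f)(\hat A_+,\hat A_-)-\E(f-\tilde f)(A_+,A_-)\prec\Lambda^2\cdot\Lambda^2m^{-1/2}\cdot\Lambda^{-6}.
\]
It thus suffices to compare the expectations of $\tilde f$.

\medskip
\emph{Step 4: the quadratic term cancels.} Let $\mathcal X$ consist of $x$ and of the partial sum process and the variable $\eta$ that enter $V_a$. We first construct $\mathcal X'$, distributed as $-\mathcal X$, with
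\begin{equation}\label{sym}
\Pb\big(\|\mathcal X-\mathcal X'\|_\infty>m^{-1/70}\big)=O(m^{-1/70}).
\end{equation}
We use Yurinskii's coupling [Pollard (2002), Chapter 10, Theorem 10]. A sum of independent centered vectors $U_i\in\R^k$ can be coupled with a centered Gaussian vector so that their distance exceeds $3\epsilon$ with probability at most $C\gamma(1+|\log\gamma|/k)$, where $\gamma=k\epsilon^{-3}\sum_i\E|U_i|^3$.

Up to $O_\prec(m^{-1/60})$, $\mathcal X$ is the linear interpolation of its values at $O(m^{1/30})$ equidistant times. Cut the sample into pieces of length $\lfloor\sqrt m\rfloor$ separated by gaps of length $2M$. The gaps contribute $O_\prec(m^{-1/4})$ to each value. The pieces contribute $O(\sqrt m)$ independent vectors of norm $\prec m^{1/60-1/4}$. For $\epsilon=m^{-1/30}$ we get $\gamma\prec m^{-1/15}$. A centered Gaussian law is symmetric, so \eqref{sym} follows by combining two such couplings.

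Put $\Xi(\mathcal X)=\sqrt m\,\{\tilde f(\hat A_+,\hat A_-)-\tilde f(A^\rho_+(x),A^\rho_-(x))\}$, which is $\prec\Lambda^C$. On the event of Lemma \ref{stick}, all maximizers involved lie in the winning rectangles. On a rectangle, $V_a/\lambda_a$ oscillates by $O_\prec(\Lambda^CK^{-1/2})$. Hence
\begin{equation}\label{xi}
\Xi(\mathcal X)=\partial_1\tilde f(A_+,A_-)\frac{V_{a_+^*}}{\lambda_{a_+^*}}-\partial_2\tilde f(A_+,A_-)\frac{V_{a_-^*}}{\lambda_{a_-^*}}+O_\prec(\Lambda^CK^{-1/2}).
\end{equation}
Changing the sign of $\mathcal X$ interchanges $\Psi_+$ and $\Psi_-$ and leaves $V_a$ unchanged. As $\tilde f$ is symmetric, $\Xi(-\mathcal X')$ equals $\Xi(\mathcal X')$ computed with $-V_a$ in place of $V_a$.

If $\|\mathcal X-\mathcal X'\|_\infty\le m^{-1/70}$, the maximizers for $\mathcal X'$ lie in the same winning rectangles by Lemma \ref{stick}(iii). Then $\Xi(-\mathcal X')$ is given by the negative of the right-hand side of \eqref{xi}. Since $-\mathcal X'$ and $\mathcal X$ have the same law,
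\[
2\,\E\,\Xi(\mathcal X)=\E\big[\Xi(\mathcal X)+\Xi(-\mathcal X')\big]\prec\Lambda^CK^{-1/6}.
\]

Finally, $\tilde f(A_+^\rho(x),A_-^\rho(x))$ is an even function of $x$, so its means under $\E$ and $\E^\pm$ agree. By Lemma \ref{weak} they equal $\E\tilde f(A_+,A_-)+O(m^{-1/2}K^{-1/11})$. This proves \eqref{goal}, and hence the theorem with $\delta=\kappa'/3$. \qed

\subsection{The remaining proofs}

\begin{proof}[\bf Proof of Corollary \ref{c1}]
The weight $g$ lies between two positive constants $g_0$ and $g_1$. Hence $\Pb(Z_m(-\rho)\le c_\alpha)$ lies between the values of the distribution function of $Z$ at $c_\alpha+\rho g_0/\sqrt m$ and at $c_\alpha+\rho g_1/\sqrt m$. Apply Lemma \ref{anti}, and Theorem \ref{t2} with $r=0$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t3}]
Replacing $\widehat{\IF}_t$ by $\IF_t$ and $\hat\sigma$ by $\sigma$ changes $\hat\rho$ by $O_\prec(n/\sqrt m)$. For the truncated series, the $\lfloor m/n\rfloor$ block ranges are $1$-dependent and have $L^q$-norms $\prec\sqrt n$. Their average is therefore $\E R_n+O_\prec(n/\sqrt m)$. Thus $\hat\rho-\rho_n\prec m^{-1/4}$. By Theorem \ref{t1}, $|\hat\rho-\rho|\le m^{-\delta/5}$ outside an event of negligible probability. Then $\hat Z_m(\hat\rho)$ lies between $\hat Z_m(\rho-m^{-\delta/5})$ and $\hat Z_m(\rho+m^{-\delta/5})$. Theorem \ref{t2} and Lemma \ref{anti} give the claim, with $\delta/5$ in place of $\delta$.
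\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t4}]
Take the restart indicators and the uniform draws as the innovations of $X_t^*$. The last $n$ of them determine $X_0^*$, except with probability $(1-1/b)^n$. By the ergodic theorem, each empirical moment of the data is almost surely bounded in $m$, and $\bar X_1^m\to\mu$. So almost surely the bootstrap series satisfies Assumption \ref{a1} with the block length as $b$ and with constants $C_q$ that do not depend on $m$.

Only lags $|j|\le M$ matter in $\sigma_*^2$. Hence $\sigma_*^2-\sigma_b^2\prec m^{-1/2}$, where
\[
\sigma_b^2=\sum_j(1-1/b)^{|j|}\Cov(\IF_0,\IF_j)\to\sigma^2 .
\]
By Remark \ref{unif}(c), Theorems \ref{t1} and \ref{t2} apply to the bootstrap series. Denote its constants by $\rho_n^*$ and $\rho^*$. In view of Lemma \ref{anti}, it suffices to show that $\rho^*\to\rho$ in probability.

Consider the series $X_t^{(b)}$ that starts a new independent copy of the stationary series $X$ at every restart. Its influence values have long-run variance $\sigma_b^2$. Let $\rho_n^{(b)}$ be its constants \eqref{rhon}. It has the representation
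\[
X_t^{(b)}=\Phi(\varepsilon_t,\dots,\varepsilon_\tau,\varepsilon_{\tau,1},\varepsilon_{\tau,2},\dots),
\]
where $\tau\le t$ is the last restart. The innovation at time $t$ consists of $\varepsilon_t$, the restart indicator and a fresh i.i.d.\ sequence $(\varepsilon_{t,j})_{j\ge1}$. If there is a restart among the last $n$ innovations, they determine $X_0^{(b)}$. If not, they approximate it as well as they approximate $X_0$. So $X^{(b)}$ satisfies Assumption \ref{a1} with the same constants as $X$, \emph{whatever the block length}.

Theorem \ref{t1} now gives $|\rho_n^{(b)}-\rho_k^{(b)}|\le Ck^{-\delta}$ for $n\ge k$, uniformly in large $b$. For fixed $k$ we have $\rho_k^{(b)}\to\rho_k$ as $b\to\infty$. Taking $n=\lfloor m^{1/10}\rfloor$, we conclude that $\rho_n^{(b)}\to\rho$. Since $b=n^{o(1)}$, Theorem \ref{t1} also gives $\rho_n^*-\rho^*\to0$.

It remains to compare $\rho_n^*$ with $\rho_n^{(b)}$. Using $\IF_{I_t}$ instead of $\widehat{\IF}_{I_t}$, and $\sigma_b$ instead of $\sigma_*$, changes $\rho_n^*$ by $O_\prec(n/\sqrt m)$. After this change, let $R'$ and $R''$ be the ranges for two conditionally independent bootstrap samples of length $n$. Let $\bar r$ be the expected range for $X^{(b)}$.

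The two samples have at most $2n$ starting indices in total. Except with probability $O(n^3/m)$, these are at distance at least $2n$ from each other and from $m$. In that case the segments of the truncated series are independent. So, up to a negligible error, $(R',R'')$ can be coupled with two independent ranges of $X^{(b)}$ outside an event of probability $O(n^3/m)$ that depends only on the indices. Given the indices, all ranges have $L^2$-norm $O(n)$. Therefore
\[
\E\big(\E^*R'-\bar r\big)^2=\E\big[(R'-\bar r)(R''-\bar r)\big]=O(n^5/m)\to0 ,
\]
and $\rho_n^*-\rho_n^{(b)}\to0$ in probability.
\end{proof}

\end{document}
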